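\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\sub}{\subseteq}
\newcommand{\MA}{\mathsf{MA}}

\begin{document}

\title[Trivial twisted sums under Martin's axiom]{Trivial twisted sums of $c_0$ and $C(K)$\\ under Martin's axiom: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cabello S\'anchez, Castillo, Kalton and Yost asked whether $c_0$ has a nontrivial twisted sum with every nonseparable space $C(K)$. Marciszewski and Plebanek showed that under Martin's axiom $\MA(\kappa)$ it has none when $K$ is the cube $2^\kappa$, or a separable scattered compactum of height $3$ and weight $\kappa$.

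We give a short, self-contained proof of their theorem, in which the extension of measures on finite Boolean algebras is replaced by compactness and the pressing down lemma. The proof uses nothing about $K$ except that it is separable and has weight at most $\kappa$, so the theorem holds for all such compacta.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a Banach space. By a \emph{twisted sum} of $c_0$ and $Y$ one means an exact sequence of Banach spaces and bounded operators
\begin{equation}\label{seq}
0\to c_0\stackrel{i}{\longrightarrow} X\stackrel{T}{\longrightarrow} Y\to 0.
\end{equation}
It is \emph{trivial} when some bounded operator $P:X\to c_0$ satisfies $P\circ i=\mathrm{id}$. For separable $Y$ such an operator always exists, by Sobczyk's theorem. The possibility of a converse for spaces of continuous functions was raised in \cite{CCKY03} and \cite{CCY00}.

\begin{problem}\label{i:1}
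Suppose that $K$ is compact and all twisted sums of $c_0$ and $C(K)$ are trivial. Must $K$ be metrizable?
\end{problem}

Marciszewski and Plebanek \cite[Corollaries 5.2, 5.3 and Theorem 9.7]{MP18} found the first consistent counterexamples. Their theorem says that \emph{under $\MA(\kappa)$ all twisted sums of $c_0$ and $C(K)$ are trivial if $K=2^\kappa$, or if $K$ is a separable scattered compactum of height $3$ and weight $\kappa$.} Correa and Tausk \cite{CT19} extended the second case to every finite height. Under the continuum hypothesis, on the other hand, the answer to Problem \ref{i:1} is positive, by a theorem of Avil\'es, Marciszewski and Plebanek \cite{AMP20}.

The proof in \cite{MP18} translates the problem into one about nearly additive functions on the algebra of clopen subsets of $K$. Martin's axiom is applied to finite sequences of measures on finite subalgebras, with error bounds defined by recursion over those subalgebras. The countable chain condition comes from a \emph{local extension property} of the algebra, which has to be verified separately for each class of spaces. The estimates rest on a theorem of Basile, Bhaskara Rao and Shortt \cite{BRS94} about common extensions of measures. The paper \cite{CT19} establishes the local extension property for further algebras and then invokes the result of \cite{MP18}. We know of no earlier proof along other lines.

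The argument below needs none of these tools and has no case distinction. Section \ref{pr} records two immediate consequences of compactness. Section \ref{af} contains the application of Martin's axiom. In Section \ref{tts} we deduce the theorem of Marciszewski and Plebanek, for \emph{every} separable compactum of weight at most $\kappa$; see Corollary \ref{tts:2}. This generality appears to be new. It settles two problems from \cite{MP18}, as explained in Section \ref{op}, which is not needed for the proof.

The outline is inherited from earlier work. To obtain $P$, one extends the coordinate functionals of $c_0$ to $X$ and subtracts functionals vanishing on $c_0$, so as to get a $weak^*$ null sequence. This is Veech's proof of Sobczyk's theorem \cite{Ve71}. The idea of producing the corrections by Martin's axiom comes from \cite{MP18}, and so does the use of a countable dense set to handle finitely many terms in the proof of the chain condition. What is new here is the simpler partial order and, above all, the way two conditions are amalgamated in Claim B. That step uses expressions $b+b'-b''$, a device reminiscent of Tkachenko's proof \cite{Tk83} that $\sigma$-compact groups satisfy the countable chain condition.

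\section{Preliminaries}\label{pr}

Banach spaces are real, compact spaces are Hausdorff, and $\kappa$ is an infinite cardinal. \emph{Topological terms applied to a dual space $X^*$ always refer to the $weak^*$ topology}; `bounded' refers to the norm. Compact subsets of $X^*$ are bounded, by the uniform boundedness principle. For $\vf\in X^*$ and $F\sub X$ put
\[ |\vf|_F=\sup\{|\vf(x)|: x\in F\},\qquad |\vf|_\emptyset=0.\]
If $F$ is finite, this is a continuous seminorm on $X^*$.

\begin{lemma}\label{p:1}
Let $(\vf_n)_n$ be a bounded sequence in $X^*$ whose cluster points all lie in a set $B\sub X^*$. Let $F\sub X$ be finite and $\eps>0$. Then for every sufficiently large $n$ there is $b\in B$ with $|\vf_n-b|_F<\eps$.
\end{lemma}

\begin{proof}
The set $\bigcup_{b\in B}\{\vf: |\vf-b|_F<\eps\}$ is open and contains $B$. If infinitely many terms of the sequence lay outside it, so would a cluster point, by the Banach--Alaoglu theorem.
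\end{proof}

\begin{lemma}\label{p:2}
Let $A\sub X^*$ be compact, let $F\sub X$ be finite, and let $I\sub X$ be arbitrary. There is a finite set $H\sub I$ such that for every $a\in A$ with $|a|_H\le 1/2$ one can find $a'\in A$ satisfying
\[ |a'|_I\le 1/2 \quad\mbox{and}\quad |a'-a|_F<1/2.\]
\end{lemma}

\begin{proof}
For $H\sub I$ write $A_H=\{a\in A: |a|_H\le 1/2\}$. The sets $A_H$ with $H$ finite are compact and form a downward directed family. Their intersection $A_I$ is contained in the open set $\bigcup_{a'\in A_I}\{\vf: |a'-\vf|_F<1/2\}$. Hence one of them is contained in that set as well.
\end{proof}

As in \cite{Fr84}, partial orders are read upwards. A subset of a partially ordered set $\bP$ is \emph{dense} if it has an element above each $p\in\bP$, and \emph{directed} if it contains an upper bound for any two of its elements. We call $\bP$ $ccc$ if among any uncountably many elements some two have a common upper bound. Martin's axiom $\MA(\kappa)$ asserts that, given at most $\kappa$ dense subsets of a nonempty $ccc$ partial order, some directed set meets all of them. It implies that $\kappa<\con$.

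We also need the pressing down lemma \cite[Theorem 8.7]{Je03}: if an ordinal $\gamma(\alpha)<\alpha$ is assigned to every nonzero limit ordinal $\alpha<\omega_1$, then the function $\gamma$ is constant on an uncountable set.

\section{Approximating sequences of functionals}\label{af}

For $B\sub X^*$ the sets $B-B$ and $B+B-B$ are formed algebraically; the latter consists of all $b+b'-b''$ with $b,b',b''\in B$.

\begin{theorem}\label{af:1}
Assume $\MA(\kappa)$. Let $X$ be a Banach space of density at most $\kappa$, and let $B\sub X^*$ be compact and separable. Let $(\vf_n)_n$ be a bounded sequence in $X^*$ whose cluster points all lie in $B$.

Then there are $\psi_n\in B+B-B$ such that $\vf_n(x)-\psi_n(x)\to 0$ for every $x\in X$.
\end{theorem}

\begin{proof}
The set $S=B+B-B$ contains $B\neq\emptyset$. Being a continuous image of $B^3$, it is compact and has a countable dense subset $D$. For $n\in\omega$ and finite $F\sub X$ consider the relatively open subset
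\[ S_n(F)=\{\psi\in S: |\vf_n-\psi|_F<1\}\]
of $S$. Let $\bP$ consist of all eventually constant sequences $p=(p(n))_n$ of finite subsets of $X$ such that
\[ S_n(p(n))\neq\emptyset\quad\mbox{for every } n.\]
The sequence of empty sets is one such. Declare $p\le q$ if $p(n)\sub q(n)$ for every $n$. Thus $p$ and $q$ have a common upper bound as soon as $S_n(p(n)\cup q(n))\neq\emptyset$ for every $n$.
\medskip

\noindent{\sc Claim A.} For every $x\in X$ the following set is dense in $\bP$:
\[ \bD_x=\{p\in\bP: x\in p(n)\mbox{ for all sufficiently large } n\}.\]

Indeed, let $F$ be the eventual value of $p\in\bP$. By Lemma \ref{p:1} there is $k$ such that $p(n)=F$ and $S_n(F\cup\{x\})\neq\emptyset$ for $n\ge k$. Adding $x$ to $p(n)$ for all $n\ge k$ gives an element of $\bD_x$ above $p$.
\medskip

\noindent{\sc Claim B.} The order $\bP$ satisfies $ccc$.
\medskip

Let $p_\alpha\in\bP$ for $\alpha<\omega_1$. Denote the eventual value of $p_\alpha$ by $F_\alpha$, and let $I_\alpha$ be the countable set $\bigcup_{\beta<\alpha}F_\beta$. For each $\alpha$ we make three choices.

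\begin{enumerate}[(i)]
\item Take a finite set $H_\alpha\sub I_\alpha$ given by Lemma \ref{p:2} for $A=B-B$, $F=F_\alpha$ and $I=I_\alpha$.
\item Using Lemma \ref{p:1}, take $k_\alpha\in\omega$ and $b_n^\alpha\in B$ such that
\[ p_\alpha(n)=F_\alpha\quad\mbox{and}\quad |\vf_n-b_n^\alpha|_{F_\alpha\cup H_\alpha}<1/4\quad\mbox{for all } n\ge k_\alpha.\]
\item For $n<k_\alpha$ take $d_n^\alpha\in D\cap S_n(p_\alpha(n))$.
\end{enumerate}

If $\alpha$ is a nonzero limit ordinal, then the finite set $H_\alpha$ lies in $I_\gamma$ for some $\gamma<\alpha$. By the pressing down lemma, one $\gamma$ serves for uncountably many $\alpha$. For these $\alpha$ the triple $(H_\alpha,k_\alpha,(d_n^\alpha)_{n<k_\alpha})$ has only countably many possible values. So there are $\beta<\alpha$ with the same triple $(H,k,(d_n)_{n<k})$. We check that $S_n(p_\alpha(n)\cup p_\beta(n))$ is nonempty for every $n$.

For $n<k$ this set contains $d_n$. Let $n\ge k$, so that the set in question is $S_n(F_\alpha\cup F_\beta)$. By (ii), the functional $a=b_n^\alpha-b_n^\beta\in B-B$ satisfies $|a|_H\le 1/2$. Since $F_\beta\sub I_\alpha$, (i) provides $a'\in B-B$ with
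\[ |a'|_{F_\beta}\le 1/2\quad\mbox{and}\quad |a'-a|_{F_\alpha}<1/2.\]
Now put
\[ \psi=b_n^\beta+a'=b_n^\alpha+(a'-a).\]
The first expression shows that $\psi\in S$ and $|\vf_n-\psi|_{F_\beta}<1/4+1/2$. The second shows that $|\vf_n-\psi|_{F_\alpha}<1/4+1/2$. Hence $\psi\in S_n(F_\alpha\cup F_\beta)$, and Claim B is proved.
\medskip

Fix a norm dense set $\Gamma\sub X$ of size at most $\kappa$. By $\MA(\kappa)$ there is a directed set $\bG\sub\bP$ meeting $\bD_x$ for every $x\in\Gamma$. For fixed $n$ the sets $S_n(p(n))$, $p\in\bG$, have the finite intersection property, so their closures have a common point $\psi_n$ in the compact set $S$. Then $|\vf_n-\psi_n|_{p(n)}\le 1$ for all $p\in\bG$ and all $n$. Taking $p\in\bG\cap\bD_x$, we get
\[ \limsup_n|\vf_n(x)-\psi_n(x)|\le 1\quad\mbox{for every } x\in\Gamma.\]
As the sequence $(\vf_n-\psi_n)_n$ is bounded, the same inequality holds for every $x\in X$. Applying it to all multiples of $x$, we see that the upper limit is $0$.
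\end{proof}

\section{Triviality of twisted sums}\label{tts}

It remains to carry out Veech's argument with Theorem \ref{af:1} in place of the metrizability of the dual ball; compare \cite[Theorem 3.4]{MP18} and \cite[Theorem 3.1]{AMP20}.

\begin{theorem}\label{tts:1}
Assume $\MA(\kappa)$, and let $Y$ be a Banach space of density at most $\kappa$ which is isomorphic to a subspace of $\ell_\infty$. Then all twisted sums of $c_0$ and $Y$ are trivial.
\end{theorem}

\begin{proof}
We may suppose that $Y\sub\ell_\infty$. The coordinate functionals determine the norm of $Y$, so by the Hahn--Banach theorem their absolutely convex combinations with rational coefficients are dense in the unit ball $B_{Y^*}$. Thus $B_{Y^*}$ is separable.

Consider an exact sequence \eqref{seq}. The space $X$ has density at most $\kappa$, because $c_0$ and $Y$ do. By the Hahn--Banach theorem there is a bounded sequence $(\vf_n)_n$ in $X^*$ such that $\vf_n(iu)=u(n)$ for all $u\in c_0$. Its cluster points form a bounded set, and they vanish on $i[c_0]=\ker T$. By the open mapping theorem they therefore lie in
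\[ B=T^*[rB_{Y^*}]\]
for some $r>0$. This set is compact and separable, since $T^*$ is $weak^*$ continuous.

Let $\psi_n\in B+B-B$ be given by Theorem \ref{af:1}. These functionals are uniformly bounded and vanish on $i[c_0]$. Hence
\[ Px=\big(\vf_n(x)-\psi_n(x)\big)_n\]
defines a bounded operator $P:X\to c_0$ with $P\circ i=\mathrm{id}$.
\end{proof}

Cases (a)--(c) below make up the theorem of Marciszewski and Plebanek.

\begin{corollary}\label{tts:2}
Assume $\MA(\kappa)$. If $K$ is a separable compact space of weight at most $\kappa$, then all twisted sums of $c_0$ and $C(K)$ are trivial. This applies in particular to
\begin{enumerate}[(a)]
\item the Cantor cube $2^\kappa$;
\item the Stone space of the algebra generated by the finite subsets of $\omega$ and an almost disjoint family of $\kappa$ subsets of $\omega$;
\item every separable scattered compact space of height $3$ and weight $\kappa$.
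\end{enumerate}
\end{corollary}

\begin{proof}
The space $C(K)$ has density at most $\kappa$, by the Stone--Weierstrass theorem. Restriction to a countable dense subset of $K$ embeds it isometrically into $\ell_\infty$. So Theorem \ref{tts:1} applies.

The cube $2^\kappa$ has weight $\kappa$. Since $\kappa<\con$, it is separable by the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En89}. In (b) the algebra has $\kappa$ elements, and the countably many principal ultrafilters are dense in its Stone space. In (c) there is nothing to check.
\end{proof}

\section{Remarks and further consequences}\label{op}

Problem 5.4 of \cite{MP18} asks for a $\mathsf{ZFC}$ example of a separable compactum $K$ of weight $\omega_1$ with a nontrivial twisted sum of $c_0$ and $C(K)$. Problem 10.5 there asks for a model without such examples. By Corollary \ref{tts:2}, every model of $\MA(\omega_1)$ is such a model, which settles both.

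It is known in $\mathsf{ZFC}$ that a Banach space of density at most $\omega_1$ having only trivial twisted sums with $c_0$ embeds into $\ell_\infty$ \cite[Corollary 4.1(b)]{AMP20}. Together with Theorem \ref{tts:1} this gives a characterization.

\begin{corollary}\label{op:1}
Assume $\MA(\omega_1)$, and let $Y$ be a Banach space of density $\omega_1$. All twisted sums of $c_0$ and $Y$ are trivial if and only if $Y$ is isomorphic to a subspace of $\ell_\infty$.
\end{corollary}

Theorem \ref{af:1} does not require $B$ to be convex, so it also yields extension operators. For separable compact lines the next statement is due to Avil\'es and Korpalski \cite{AK} (we quote that preprint from memory and do not use it).

\begin{corollary}\label{op:2}
Assume $\MA(\kappa)$. Let $K$ be a separable compact space of weight at most $\kappa$, and let $L=K\cup\omega$ be a compact space obtained by adding to $K$ a sequence of isolated points. Then there is a linear operator $E:C(K)\to C(L)$ such that $\|E\|\le 3$ and $Eg|K=g$ for all $g\in C(K)$.
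\end{corollary}

\begin{proof}
The restriction map from $C(L)$ onto $C(K)$ has kernel $c_0$, so $C(L)$ has density at most $\kappa$. Apply Theorem \ref{af:1} to $X=C(L)$, the Dirac measures $\vf_n=\delta_n$, and $B=\{\delta_t:t\in K\}$. We obtain points $s_n,t_n,u_n\in K$ such that
\[ f(s_n)+f(t_n)-f(u_n)-f(n)\to 0\quad\mbox{for every } f\in C(L).\]
Let $Eg$ equal $g$ on $K$, and put $Eg(n)=g(s_n)+g(t_n)-g(u_n)$. If $f\in C(L)$ is any extension of $g$, then $Eg-f$ vanishes on $K$ and tends to $0$ along $\omega$. Hence $Eg-f$ is continuous, and so is $Eg$. Clearly $E$ is linear and $\|E\|\le 3$.
\end{proof}

\begin{remark}\label{op:3}
Corollaries 5.2 and 5.3 of \cite{MP18} also assert that $K$ has the \emph{$^*$extension property}. Write $M_1(K)$ for the unit ball of $C(K)^*$. The property says that, whenever a compact space $L$ is obtained by adding countably many isolated points to $M_1(K)$, some bounded operator $C(K)\to C(L)$ extends each $g\in C(K)$, viewed as a function on $M_1(K)$.

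This too holds for every $K$ as in Corollary \ref{tts:2}. Indeed, $M_1(K)$ has weight at most $\kappa$, and it is separable by the first paragraph of the proof of Theorem \ref{tts:1}. It suffices to apply Corollary \ref{op:2} to $M_1(K)$ and to restrict the resulting operator to $C(K)$.
\end{remark}

\begin{remark}\label{op:4}
In Theorem \ref{af:1} the set $B+B-B$ cannot be replaced by $B$, as it can in Veech's argument for separable $X$. Otherwise Corollary \ref{op:2} would give operators of norm $1$. But \cite[Example 7.3]{MP18} exhibits a separable compactum $K$ of weight $\omega_1$ and a space $L=K\cup\omega$ for which every extension operator has norm at least $2$.
\end{remark}

\end{document}
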